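\documentclass[aps,preprint]{revtex4-1}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\es}{\slashed{\varepsilon}}
\newcommand{\hs}{\slashed{\eta}}
\newcommand{\qs}{\slashed{q}}
\newcommand{\ps}{\slashed{p}}
\newcommand{\Br}{\mathcal{B}}

\begin{document}

\title{Destructive Interference in the Rare Radiative $B_c\to D_{s1}(2460)\gamma$ Transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate both helicity amplitudes of $B_c\to D_{s1}(2460)\gamma$ at leading order in $\alpha_s$, including the relative sign of weak annihilation and the electromagnetic penguin. The annihilation part follows from a Ward identity combined with nonrelativistic and collinear factorization. The penguin form factor follows from a QCD sum rule whose spectral density we show to be positive. The two mechanisms are of similar size and, contrary to the previous calculations of this decay, interfere destructively. With estimated theoretical errors, the branching ratio lies between $1.4\times10^{-7}$ and $2.4\times10^{-6}$, below the earlier values $2.35\times10^{-5}$ and $3.2\times10^{-6}$. The lower limit is set by right-handed photons, whose rate is almost independent of the penguin form factor.

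~~~PACS numbers: 11.55.Hx, 12.39.St, 13.20.He
\end{abstract}

\maketitle

\section{Introduction}

Radiative weak decays of the $B_c$ differ from those of the lighter $B$ mesons because the spectator is a charm antiquark. Weak annihilation (WA), $b\bar c\to s\bar c\gamma$, is then a tree-level process with a CKM factor as large as that of the electromagnetic penguin (EP), $b\to s\gamma$. Neither mechanism is a small correction to the other, and the rate depends strongly on their relative sign.

We know of two calculations of $B_c\to D_{s1}(2460)\gamma$, where the $D_{s1}(2460)$ has $J^P=1^+$. Azizi, Ghahramani and Olamaei \cite{AGO} obtained a branching ratio of $(2.35\pm0.80)\times10^{-5}$ from QCD sum rules, with the WA rate three orders of magnitude above the EP rate. Ju \emph{et al.} \cite{Ju} later used a Bethe--Salpeter model and found $5.6\times10^{-6}$, or $3.2\times10^{-6}$ after adding charmonium cascade terms. Both works have constructive WA--EP interference. So do most studies of the similar decay $B_c\to D_s^*\gamma$ \cite{Du,Others}; in Ref.~\cite{Lu} the two form factors interfere with opposite signs, leaving a small negative net effect.

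Here we derive the two amplitudes in one phase convention. We show that they have opposite signs for left-handed photons and largely cancel. We also obtain the right-handed amplitude, which escapes the cancellation and bounds the rate from below. Finally, we trace the large WA/EP ratio of Ref.~\cite{AGO} to its final-state form factors and its Wilson coefficient.

Several ingredients are known. The use of Ward identities for WA follows Refs.~\cite{Ward}. Photon emission from a nonrelativistic bound state was computed in Refs.~\cite{Cheng,WZ}. The WA--EP sign is known for $B\to K^*\gamma$, where it controls a small isospin asymmetry \cite{KN}, and we use it as a check.

Section II reduces the WA amplitude to a contact term and two emission terms, which are calculated in Section III. Section IV gives the sum rule for the EP form factor and fixes its sign. The numerical results and conclusions are in Section V, and two trace calculations are in the Appendix.

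\section{WEAK ANNIHILATION AMPLITUDE AND THE WARD IDENTITY}

We treat the $B_c^-$ and neglect $V_{ub}V_{us}^*$, so that $V_{tb}V_{ts}^*=-V_{cb}V_{cs}^*$. The effective Hamiltonian is
\begin{equation}
H=\frac{G_F}{\sqrt2}V_{cb}V_{cs}^*\Big\{\sum_{i=1}^6C_iO_i
+\frac{eC_7}{8\pi^2}\,\bar s\,\sigma^{\mu\nu}F_{\mu\nu}\big[\bar m_b(1+\gamma_5)+\bar m_s(1-\gamma_5)\big]b\Big\},
\label{H}
\end{equation}
with the four-quark operators of Ref.~\cite{BBNS}. Barred masses are $\overline{\rm MS}$ masses. We take $D_\mu=\partial_\mu+ieQA_\mu$ with $e>0$, for which the effective coefficient $C_7$ is negative. The chromomagnetic operator enters at order $\alpha_s$ and is omitted.

Let $M$ and $m$ be the $B_c$ and $D_{s1}$ masses, and let $P=Mv$, $p$ and $q=P-p$ be the momenta of the $B_c$, the $D_{s1}$ and the photon. In the $B_c$ rest frame $q=En$, where $n,\bar n=(1,0,0,\pm1)$ and $p\cdot q=ME$. The outgoing polarization vectors are $\varepsilon$ for the photon and $\eta$ for the $D_{s1}$. Both are orthogonal to $n$ and $\bar n$, the first by choice of gauge and the second by angular momentum conservation. We define two helicity structures by
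\begin{equation}
\Tr[\hs\es\slashed{b}\qs(1\pm\gamma_5)]=8\,(b\cdot q)\,t_{L,R},\qquad t_L+t_R=\eta\cdot\varepsilon,
\label{t}
\end{equation}
for any vector $b$. Either of the interchanges $\eta\leftrightarrow\varepsilon$ and $b\leftrightarrow q$ in the trace exchanges $t_L$ and $t_R$. A left-handed photon has $|t_L|=1$ and $t_R=0$, and conversely.

With $\Gamma_\mu=\gamma_\mu(1-\gamma_5)$, the phases of the meson states are fixed by
\begin{equation}
\langle0|\bar c\Gamma_\mu b|B_c\rangle=f_BP_\mu,\qquad
\langle D_{s1}|\bar s\Gamma_\mu c|0\rangle=f_Dm\,\eta_\mu,\qquad f_B,f_D>0.
\label{phase}
\end{equation}
The dimensionless helicity amplitudes $h_{L,R}$ are defined through
\begin{equation}
\mathcal M=\langle D_{s1}\gamma|H|B_c\rangle=\frac{eG_F}{\sqrt2}V_{cb}V_{cs}^*\,f_Bf_Dm\,(h_Lt_L+h_Rt_R).
\label{h}
\end{equation}

Up to $O(\alpha_s)$ and power corrections, the four-quark operators act as the products of color-singlet currents \cite{BBNS}
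\begin{equation}
a\,(\bar s\Gamma^\mu c)(\bar c\Gamma_\mu b)-2a_6\,[\bar s(1+\gamma_5)c][\bar c(1-\gamma_5)b],
\end{equation}
where $a=C_1+C_4+(C_2+C_3)/3$ and $a_6=C_6+C_5/3$. The equations of motion give $\langle0|\bar c\gamma_5b|B_c\rangle=f_BM^2/(\bar m_b+\bar m_c)$, and a scalar density cannot create a $D_{s1}$ alone. Hence
\begin{align}
\mathcal M^{WA}=\frac{G_F}{\sqrt2}V_{cb}V_{cs}^*\Big\{&af_Dm\,\eta^\mu\langle\gamma|\bar c\Gamma_\mu b|B_c\rangle
+af_BP^\mu\langle D_{s1}\gamma|\bar s\Gamma_\mu c|0\rangle\nonumber\\
&+\frac{2a_6f_BM^2}{\bar m_b+\bar m_c}\,S_+\Big\},
\label{WA}
\end{align}
where $S_\pm=\langle D_{s1}\gamma|\bar s(1\pm\gamma_5)c|0\rangle$. We parametrize the first term as
\begin{equation}
\eta^\mu\langle\gamma|\bar c\Gamma_\mu b|B_c\rangle=ef_B\,(g_Lt_L+g_Rt_R).
\label{g}
\end{equation}
The second term is the matrix element of a divergence, and
\begin{equation}
-i\partial^\mu(\bar s\Gamma_\mu c)=\bar m_s\,\bar s(1-\gamma_5)c-\bar m_c\,\bar s(1+\gamma_5)c+e(Q_s-Q_c)A^\mu\,\bar s\Gamma_\mu c .
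\end{equation}
Since $Q_s-Q_c=-1$, we have at first order in $e$ and to all orders in QCD
\begin{equation}
P^\mu\langle D_{s1}\gamma|\bar s\Gamma_\mu c|0\rangle=\bar m_sS_--\bar m_cS_+-ef_Dm\,(t_L+t_R).
\label{ward}
\end{equation}
Apart from a known contact term, final-state emission through this current is thus proportional to the quark masses.

No separate cascade terms should be added to Eq.~(\ref{WA}). The color-favored cascade $B_c\to D_{s1}\psi(\to\gamma)$ of Ref.~\cite{Ju} is the charmonium pole part of Eq.~(\ref{g}), so adding it would count it twice. The factorized color-suppressed cascade is proportional to $\langle\gamma|\bar c\gamma_\mu c|0\rangle$, which vanishes for a real photon. It remains to find $g_{L,R}$ and $S_\pm$.

\section{FORM FACTORS FOR PHOTON EMISSION FROM THE $B_c$ AND $D_{s1}$ MESONS}

We begin with the $B_c$. The intermediate quarks are off shell by $2m_cE\simeq7~{\rm GeV}^2$ or more, so nonrelativistic QCD factorization applies \cite{BBL,WZ}. We rederive the tree-level result because we need its sign in the convention (\ref{phase}).

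Take a free spin-singlet pair with momenta $p_c=E_cv+k$ and $p_b=E_bv-k$, where $k=(0,\mathbf k)$ and $E_b+E_c=M$. The matrix element of $\bar c\,\Gamma b$ is the trace of $\Gamma$ with a projector proportional to $(\ps_b+m_b)(\ps_c+m_c)\gamma_5$. Only the part $(m_b\ps_c+m_c\ps_b)\gamma_5$ contributes here. Normalized by Eq.~(\ref{phase}), this part is
\begin{equation}
\frac{f_BM}{4}(\slashed v+\kappa\slashed k)\gamma_5,\qquad \kappa=\frac{m_b-m_c}{m_bE_c+m_cE_b}.
\end{equation}
We attach the photon vertex $-ieQ\es$ to each leg and use the Dirac equation. The weak vertex $\Gamma=\hs(1-\gamma_5)$ then becomes
\begin{equation}
eQ_c\,\frac{\qs\es+2k\cdot\varepsilon}{2E(E_c-k_z)}\,\Gamma+eQ_b\,\Gamma\,\frac{\qs\es+2k\cdot\varepsilon}{2E(E_b+k_z)}.
\end{equation}
The azimuthal average replaces $(k\cdot\varepsilon)k^\mu$ by $-k_\perp^2\varepsilon^\mu/2$, where $k_\perp^2\ge0$. With $d=\kappa k_\perp^2/(2E)$, Eq.~(\ref{t}) gives
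\begin{align}
g_Lt_L+g_Rt_R=M\Big\langle &Q_c\frac{(1-\kappa k_z)t_L-d\,(t_L+t_R)}{E_c-k_z}\nonumber\\
&-Q_b\frac{(1-\kappa k_z)t_R+d\,(t_L+t_R)}{E_b+k_z}\Big\rangle,
\end{align}
where the brackets average over the direction of $\mathbf k$. Through order $\mathbf k^2$,
\begin{align}
g_L&=\frac{Q_cM}{m_c}\Big[1-\frac{\langle\mathbf k^2\rangle}{6m_c^2}\Big(2-\frac{m_c}{m_b}\Big)\Big]-\delta,\nonumber\\
g_R&=-\frac{Q_bM}{m_b}\Big[1-\frac{\langle\mathbf k^2\rangle}{6m_b^2}\Big(2-\frac{m_b}{m_c}\Big)\Big]-\delta,
\label{gLR}\\
\delta&=\frac{M(m_b-m_c)\langle\mathbf k^2\rangle}{6Em_bm_c}\Big(\frac{Q_c}{m_c}+\frac{Q_b}{m_b}\Big).\nonumber
\end{align}
For the bound state, the Gremm--Kapustin relation \cite{GK} fixes
\begin{equation}
\langle\mathbf k^2\rangle=\frac{2m_bm_c}{m_b+m_c}\,(M-m_b-m_c).
\end{equation}
Equation~(\ref{gLR}) agrees with the tree-level result of Ref.~\cite{WZ}, except for the overall sign of the coefficients $c_2^{V,A}$ printed there. Our sign is the one that reproduces, for equal masses, the negative relativistic correction to $\eta_c\to\gamma\gamma$ \cite{BBL}.

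We turn to $S_\pm$. The hard scale is $2p\cdot q=33~{\rm GeV}^2$, and collinear factorization applies up to corrections of order $m^2/M^2$. Let the $s$ quark carry the momentum fraction $x$, and write $\bar x=1-x$. The leading-twist projector of the $D_{s1}$ is $-\frac14f_\perp\ps\hs\gamma_5\,\phi(x)$, where $\phi$ has unit integral. The tensor decay constant $f_\perp$ is positive in this convention and tends to $f_D$ in the heavy quark limit. Emission from the two outgoing legs turns the vertex $1\pm\gamma_5$ into
\begin{equation}
\frac{e}{2p\cdot q}\Big(\frac{Q_s}{x}+\frac{Q_c}{\bar x}\Big)\es\qs(1\pm\gamma_5).
\end{equation}
Taking the trace, we get
\begin{equation}
S_+=-ef_\perp J\,t_L,\qquad S_-=ef_\perp J\,t_R,\qquad
J=\int_0^1dx\,\phi(x)\Big(\frac{Q_s}{x}+\frac{Q_c}{\bar x}\Big).
\label{S}
\end{equation}
For $\phi=6x\bar x[1+\sum_nb_nC_n^{3/2}(2x-1)]$ one has $J=1+3b_1+b_2+\dots$. Inserting Eqs.~(\ref{g}), (\ref{ward}) and (\ref{S}) into Eq.~(\ref{WA}) gives the WA amplitudes,
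\begin{align}
h_L^{WA}&=a\,(g_L-1)+\frac{f_\perp J}{f_Dm}\Big(a\,\bar m_c-\frac{2a_6M^2}{\bar m_b+\bar m_c}\Big),\nonumber\\
h_R^{WA}&=a\,(g_R-1)+\frac{f_\perp J}{f_Dm}\,a\,\bar m_s .
\label{hWA}
\end{align}
The largest term is $aQ_cM/m_c$, and it makes $h_L^{WA}$ positive.

\section{QCD SUM RULE FOR THE ELECTROMAGNETIC PENGUIN FORM FACTOR AND ITS SIGN}

For an outgoing photon $\sigma^{\mu\nu}F_{\mu\nu}=2\es\qs$. At $q^2=0$ there is a single form factor,
\begin{equation}
\langle D_{s1}|\bar s\,\es\qs(1\pm\gamma_5)b|B_c\rangle=4T\,(p\cdot q)\,t_{L,R},
\label{T}
\end{equation}
whose modulus is that of $T_2(0)$ in Ref.~\cite{AGO}. Equations~(\ref{H}) and (\ref{h}) give
\begin{equation}
h_L^{EP}=\frac{C_7\,\bar m_b\,(p\cdot q)}{\pi^2f_Bf_Dm}\,T,\qquad h_R^{EP}=\frac{\bar m_s}{\bar m_b}\,h_L^{EP}.
\label{hEP}
\end{equation}
Because Eq.~(\ref{phase}) has fixed the phases of both states, the sign of $T$ is physical.

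We calculate $T$ with QCD sum rules \cite{SVZ}, starting from the two correlation functions
\begin{align}
\Pi_2&=i\int d^4z\,e^{-iPz}\langle0|{\rm T}\{\bar c\slashed n(1-\gamma_5)b(0)\,j_5(z)\}|0\rangle,\nonumber\\
\Pi_3&=i^2\int d^4y\,d^4z\,e^{ipy-iPz}\langle0|{\rm T}\{j_\eta(y)\,\bar s\es\qs(1+\gamma_5)b(0)\,j_5(z)\}|0\rangle,
\end{align}
where $j_5=\bar b\gamma_5c$ and $j_\eta=-\bar c\hs\gamma_5s$. Let $Z=\langle B_c|j_5|0\rangle$. On the hadronic side the ground states give
\begin{equation}
\Pi_2=\frac{Zf_B\,n\cdot P}{M^2-P^2}+\dots,\qquad
\Pi_3=-\frac{4(p\cdot q)t_L\,Zf_Dm\,T}{(M^2-P^2)(m^2-p^2)}+\dots,
\label{had}
\end{equation}
where the minus sign comes from the sum over $D_{s1}$ polarizations.

On the QCD side, put $p_b=P-p_c$, $p_s=p-p_c$ and $D_i=p_i^2-m_i^2$. The quark loops are
\begin{equation}
\Pi_2=iN_c\int\frac{d^4p_c}{(2\pi)^4}\frac{X_2}{D_bD_c},\qquad
\Pi_3=-iN_c\int\frac{d^4p_c}{(2\pi)^4}\frac{X_3}{D_sD_bD_c}.
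\end{equation}
We use light-front variables, as in dispersive quark models \cite{Mel}, with $n\cdot p_c=\bar x\,n\cdot P$. The integral over $\bar n\cdot p_c$ is closed on the pole of $D_c$. Up to subtraction terms, this replaces $i\,d^4p_c/[(2\pi)^4D_c]$ by $dx\,dk_\perp^2/(16\pi^2\bar x)$ with $0<x<1$. The other denominators become $D_b=x(P^2-s)$ and $D_s=x(p^2-s')$, where
\begin{equation}
s=\frac{m_b^2+k_\perp^2}{x}+\frac{m_c^2+k_\perp^2}{\bar x},\qquad s'=s-\frac{m_b^2-m_s^2}{x}.
\end{equation}
The traces, evaluated in the Appendix, are
\begin{gather}
X_2=4\,(n\cdot P)\,A,\qquad X_3=-\frac{8\,p\cdot q}{\bar x}\,N\,t_L,\nonumber\\
A=xm_c+\bar xm_b,\qquad N=(xm_c-\bar xm_s)A+xk_\perp^2 .
\label{X}
\end{gather}
Therefore
\begin{align}
\Pi_2&=-\frac{N_c\,n\cdot P}{4\pi^2}\int\frac{dx\,dk_\perp^2}{x\bar x}\frac{A}{s-P^2},\nonumber\\
\Pi_3&=\frac{N_c\,(p\cdot q)t_L}{2\pi^2}\int\frac{dx\,dk_\perp^2}{x^2\bar x^2}\frac{N}{(s-P^2)(s'-p^2)}.
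\label{qcd}
\end{align}
We match the coefficients of $n\cdot P$ and $(p\cdot q)t_L$ in Eqs.~(\ref{had}) and (\ref{qcd}), apply the Borel transformations $P^2\to M_1^2$ and $p^2\to M_2^2$, and subtract the continuum above $s_0$ and $s_0'$. The lowest-order quark condensate terms vanish under the double transformation, and we neglect the gluon condensate. In the ratio of the two sum rules $Z$ cancels, together with the Coulomb enhancement of the $B_c$ vertex \cite{Kis}. Since $dk_\perp^2=x\bar x\,ds=x\bar x\,ds'$ at fixed $x$, we obtain
\begin{equation}
T=\frac{f_B}{2f_Dm}\,\frac{I_3}{I_2},
\label{SR}
\end{equation}
where
\begin{align}
I_2&=\int dx\,ds\;\theta(k_\perp^2)\,\theta(s_0-s)\,A\,e^{-s/M_1^2},\nonumber\\
I_3&=\int dx\,ds'\,\theta(k_\perp^2)\,\theta(s_0-s)\,\theta(s_0'-s')\,\rho\;e^{-s/M_1^2+(m^2-s')/M_2^2},\nonumber\\
\rho&=\frac{N}{x\bar x}=m_bm_c+xs'-m_s\Big(m_s+m_c+\frac{\bar x}{x}\,m_b\Big).
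\label{I}
\end{align}

The sign now follows. Clearly $A>0$, and $N>0$ whenever $x>m_s/(m_c+m_s)$. Since $s\ge m_b^2/x$, the integration region has $x>m_b^2/s_0$. Both integrands are therefore positive everywhere provided that
\begin{equation}
s_0<m_b^2\,\frac{m_c+m_s}{m_s}\simeq330~{\rm GeV}^2,
\end{equation}
which is about seven times the actual threshold. Thus $T>0$ for all Borel parameters and all realistic thresholds. As $C_7<0$, we conclude that
\begin{equation}
h_L^{EP}<0<h_L^{WA}.
\label{sign}
\end{equation}

We check this result in two ways. The first does not use quark--hadron duality. For $m_b,m_c\to\infty$ at fixed ratio, the form factor is given by one-gluon exchange, and the Appendix shows that
\begin{equation}
T\to\frac{4\pi\alpha_s}{9}\,f_Bf_D\,\frac{M(3M-m_c)}{m_cm_b^3}>0 .
\label{asym}
\end{equation}
Power corrections are large at the physical charm mass, so we use only the sign of this formula.

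The second check tests the photon and operator conventions. Keep the leading spectator terms of Eq.~(\ref{hWA}) for $M\gg m,m_c$, and replace $m_c$ by the inverse moment $\lambda_B$ and $Q_c$ by a general charge $Q$. Then
\begin{equation}
\frac{h_L^{WA}}{h_L^{EP}}=\frac{12\pi^2f_BQ}{\bar m_bTC_7}\Big[\frac{f_Dm}{6\lambda_BM}\,a-\frac{f_\perp}{M}\,a_6\int_0^1dx\,\frac{\phi(x)}{3\bar x}\Big].
\end{equation}
This reproduces the tree-level terms of Eqs.~(10) and (11) of Ref.~\cite{KN} for $B\to K^*\gamma$, including both signs. Those equations predict a positive isospin asymmetry, and Belle has measured $(+6.2\pm1.5\pm0.6\pm1.2)\%$ \cite{Belle}.

\section{NUMERICAL ANALYSIS}

We take $M=6.2745$~GeV, $m=2.4595$~GeV, $\tau_{B_c}=0.510$~ps, $|V_{cb}V_{cs}^*|=0.040$ and $\alpha=1/137$ \cite{PDG}. Lattice QCD gives $f_B=427(6)$~MeV \cite{HPQCD}, and $f_D=194(12)$~MeV and $f_\perp\simeq0.13$~GeV \cite{Bali}. At the scale $\bar m_b=4.18$~GeV we use $\bar m_c=0.92$~GeV, $\bar m_s=0.078$~GeV and the leading-order coefficients $a=1.005$, $a_6=-0.031$ and $C_7=-0.318$ \cite{BBNS}. The masses in the propagators are $m_b=4.7(1)$~GeV, $m_c=1.4(1)$~GeV and $m_s=0.1$~GeV, with $m_b-m_c=3.3(1)$~GeV. We allow 25\% for omitted radiative corrections. This allowance is an estimate, so the ranges below are not confidence intervals.

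For the WA mode, Eq.~(\ref{gLR}) with $\langle\mathbf k^2\rangle=0.38~{\rm GeV}^2$ gives $g_L=2.79$ and $g_R=0.42$. The mass uncertainties change $g_L$ by about $0.1$. Equation~(\ref{hWA}) becomes
\begin{equation}
h_L^{WA}=1.80+0.38\,J,\qquad h_R^{WA}=-0.59+0.02\,J.
\end{equation}
We take $J=1\pm1$. If only $b_1$ is kept, this corresponds to $0.4\le\langle x\rangle\le0.6$. The interval contains both the constituent estimate $\bar\Lambda/m=0.43$ and the heavy-quark estimate $4\bar\Lambda/(3m)=0.57$ \cite{GN}, where $\bar\Lambda=m-m_c$. The sign of $h_L^{WA}$ would change only for $J<-4.7$.

More than 80\% of the WA rate of Ref.~\cite{AGO} comes from its final-state form factors $F_V^{(D_{s1})}=0.055$ and $F_A^{(D_{s1})}=-0.102$. They correspond to a helicity amplitude of modulus $0.157\,(p\cdot q)/(f_Dm)=5.5$, which would require $|J|\simeq14$. They therefore do not show the quark-mass suppression required by Eq.~(\ref{ward}). In addition, the coefficient $C_7=-0.0068-0.02i$ used there is fifteen times smaller in modulus than the $b\to s\gamma$ coefficient.

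For the EP mode we evaluate Eq.~(\ref{I}) in the local duality limit $M_{1,2}^2\to\infty$ \cite{NR}, where the integrals are elementary. Dropping terms of order $m_s^2$, we find the following values over the threshold windows of Ref.~\cite{AGO}:
\begin{center}
\begin{tabular}{|c|c|c|c|c|}\hline
$s_0$ (GeV$^2$)&$s_0'$ (GeV$^2$)&$I_2$ (GeV$^3$)&$I_3$ (GeV$^4$)&$T$\\\hline
47.5&7&6.60&3.13&0.21\\
45&7&4.34&2.26&0.23\\
50&7&9.13&3.94&0.19\\
47.5&6&6.60&1.51&0.10\\
47.5&8&6.60&5.18&0.35\\\hline
\end{tabular}
\end{center}
Two conditions select $s_0'=(7.0\pm0.5)~{\rm GeV}^2$. First, the lowest-order two-point sum rule for $m_s=0$, $f_D^2m^2=(s_0'-m_c^2)^3/(8\pi^2s_0')$, then gives $f_D=(196\pm22)$~MeV, in agreement with the lattice. Second, the mean of $s'$ in $I_3$ is $5.9~{\rm GeV}^2$, close to $m^2=6.05~{\rm GeV}^2$. We assign the whole duality interval to the $D_{s1}(2460)$, since the $D_{s1}(2536)$ decouples from $j_\eta$ in the heavy quark limit.

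The means of $s$ in $I_2$ and $I_3$ differ by only $0.3~{\rm GeV}^2$. To first order in $1/M_{1,2}^2$, Borel parameters $M_1^2\ge10~{\rm GeV}^2$ and $M_2^2\ge5~{\rm GeV}^2$ therefore change $T$ by at most 6\%. The main errors on $T$ are $0.06$ from $s_0'$, $0.05$ from radiative corrections, $0.02$ from $s_0$, and $0.02$ from the quark masses at fixed $f_D$. Hence
\begin{equation}
T=0.21\pm0.09,\qquad h_L^{EP}=-11.0\,T,\qquad h_R^{EP}=-0.21\,T.
\end{equation}

Adding the two modes, we find
\begin{equation}
h_L=(2.18\pm0.8)-(2.34\pm1.0)=-0.16\pm1.3,\qquad h_R=-0.61\pm0.20.
\label{hnum}
\end{equation}
The error on $h_R$ combines 25\% of $g_R$ with 25\% of $Q_c$, the latter for right-handed emission from the charm quark at order $\alpha_s$. From Eq.~(\ref{h}), the branching ratio is
\begin{equation}
\Br=\Br_0\,(h_L^2+h_R^2),\qquad
\Br_0=\tau_{B_c}\frac{\alpha G_F^2|V_{cb}V_{cs}^*|^2E}{4M^2}\,(f_Bf_Dm)^2=8.6\times10^{-7},
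\end{equation}
where $\Br_0$ has a further overall error of 14\%.

Taken separately, the two modes give the central values $\Br^{WA}=4.4\times10^{-6}$ and $\Br^{EP}=4.7\times10^{-6}$. Constructive interference would give a total of $1.8\times10^{-5}$. With the sign (\ref{sign}), varying both amplitudes over the intervals (\ref{hnum}) gives instead
\begin{equation}
1.4\times10^{-7}\;\lesssim\;\Br(B_c\to D_{s1}(2460)\gamma)\;\lesssim\;2.4\times10^{-6}.
\label{main}
\end{equation}
The right-handed photons alone contribute
\begin{equation}
\Br_R=\Br_0h_R^2=(3.2^{+2.5}_{-1.8})\times10^{-7}.
\end{equation}
This is a lower bound on $\Br$ however complete the cancellation in $h_L$ may be. Its largest term is the exact contact term of Eq.~(\ref{ward}), and the penguin supplies only 7\% of $h_R$.

The central inputs give $\Br=3.4\times10^{-7}$, but so complete a cancellation is accidental. The known radiative corrections lower the $B_c\to\gamma$ form factors \cite{WZ} and raise the effective $|C_7|$ \cite{NLO}. Shifting $g_L$ and $C_7$ by 25\% in these directions gives $2.1\times10^{-6}$, so the upper part of the range (\ref{main}) is at least as plausible as the lower part. A sharper prediction requires these corrections and a lattice value of $T$.

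The suppression does not depend on our value of $|T|$. The form factor $|T|=0.298$ of Ref.~\cite{AGO} gives $\Br=1.4\times10^{-6}$, and the penguin rate of Ref.~\cite{Ju} gives $0.8\times10^{-6}$. One can also use the numbers of Ref.~\cite{Ju} alone. Its EP, WA and combined branching ratios are $1.8$, $1.1$ and $5.6$ in units of $10^{-6}$, so reversing its interference term gives $0.2\times10^{-6}$. We have not located the origin of the sign in that work. However, its color-favored cascade term, which is a part of the WA amplitude, lowers the rate from $5.6\times10^{-6}$ to $2.8\times10^{-6}$, as Eq.~(\ref{sign}) suggests it should.

In conclusion, weak annihilation and the electromagnetic penguin are of similar size in $B_c\to D_{s1}(2460)\gamma$ and interfere destructively. The branching ratio is at least about ten times smaller than that of Ref.~\cite{AGO}, and our range also lies below the value of Ref.~\cite{Ju}. Throughout the intervals (\ref{hnum}), at least 7\% of the photons are right-handed, compared with $(\bar m_s/\bar m_b)^2\simeq3\times10^{-4}$ for the penguin alone. A sizable right-handed component in this channel would therefore not by itself indicate new physics. With $m_s\to-m_s$, $\bar m_s\to-\bar m_s$ and the $D_s^*$ parameters, Eqs.~(\ref{hWA}), (\ref{hEP}) and (\ref{SR}) describe $B_c\to D_s^*\gamma$, so the interference is destructive there as well.

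\section{APPENDIX}

The two-point trace in Eq.~(\ref{X}) is
\begin{equation}
X_2=\Tr[\slashed n(1-\gamma_5)(\ps_b+m_b)\gamma_5(m_c-\ps_c)]=4\,n\cdot(m_bp_c+m_cp_b)=4\,(n\cdot P)A.
\end{equation}
For the three-point trace we use $\qs\ps_b=\qs\ps_s$ and find
\begin{align}
X_3={}&-\Tr[\hs\gamma_5(\ps_s+m_s)\es\qs(1+\gamma_5)(\ps_b+m_b)\gamma_5(m_c-\ps_c)]\nonumber\\
={}&\Tr[\hs\ps_s\es\qs(\ps_s\ps_c+m_bm_c)(1+\gamma_5)]\nonumber\\
&+m_s\Tr[\hs\es\qs(m_b\ps_c+m_c\ps_s)(1-\gamma_5)].
\end{align}
In units of $8\,p\cdot q$, the $m_bm_c$ term is $-xm_bm_c\,t_L$ and the last trace term is $m_sA\,t_L$. The component of $p_s$ along $n$ drops out, because $\slashed n\es\qs=\qs\slashed n=0$. We may therefore put $p_s$ on shell. With $\omega=n\cdot p$,
\begin{equation}
p_s=\frac{x\omega}{2}\bar n+\frac{m_s^2+k_\perp^2}{2x\omega}n+k_\perp,\qquad
p_c=\frac{\bar x\omega}{2}\bar n+\frac{m_c^2+k_\perp^2}{2\bar x\omega}n-k_\perp .
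\end{equation}
In the remaining term we insert
\begin{equation}
\ps_s\es\qs\ps_s=2(q\cdot p_s)\,\ps_s\es-2(\varepsilon\cdot p_s)\,\ps_s\qs+m_s^2\,\es\qs .
\end{equation}
After the azimuthal average, and in the same units, the three pieces give
\begin{equation}
-\frac{x^2}{\bar x}(m_c^2+k_\perp^2)\,t_L-\bar x(m_s^2+k_\perp^2)\,t_R,\qquad
k_\perp^2(\bar x\,t_R-x\,t_L),\qquad \bar xm_s^2\,t_R .
\end{equation}
The $t_R$ terms cancel, as Eq.~(\ref{t}) requires. All the $t_L$ terms together equal $-N/\bar x$, which proves Eq.~(\ref{X}).

To derive Eq.~(\ref{asym}), we follow the hard-scattering calculation of Refs.~\cite{Du,Lu} and keep its overall sign. In the heavy quark limit $M=m_b+m_c$ and $p=m_cv'$, and the momentum of the $s$ quark is negligible. The projectors normalized by Eq.~(\ref{phase}) are $f_BM\,\mathcal P_B/4$ and $f_Dm_c\,\mathcal P_D/4$, with
\begin{equation}
\mathcal P_B=(1+\slashed v)\gamma_5,\qquad \mathcal P_D=(1-\slashed v')\hs\gamma_5 .
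\end{equation}
The gluon has momentum $l=m_c(v'-v)$, for which $l^2=-m_cm_b^2/M$ and $l\cdot q=m_bE$. The virtual $s$ quark in one diagram has momentum $l$, and the virtual $b$ quark in the other has momentum $q$. The vertices and propagators supply $(ig_s)^2(-i)(i)=-g_s^2$, reordering the fermion fields supplies another minus sign, and the color factor is $4/9$. With $\Gamma=\es\qs(1+\gamma_5)$,
\begin{align}
4T(p\cdot q)t_L=\frac{4g_s^2}{9\,l^2}\,\frac{f_Bf_DMm_c}{16}\Big\{&\frac{\Tr[\mathcal P_D\gamma^\alpha\slashed l\,\Gamma\,\mathcal P_B\gamma_\alpha]}{l^2}\nonumber\\
&-\frac{\Tr[\mathcal P_D\Gamma(\qs+m_b)\gamma^\alpha\mathcal P_B\gamma_\alpha]}{m_b^2}\Big\}.
\end{align}
Now $\gamma_\alpha\mathcal P_D\gamma^\alpha=2\hs\gamma_5$, $\gamma^\alpha\mathcal P_B\gamma_\alpha=(2\slashed v-4)\gamma_5$ and $\Gamma\qs=0$. By Eq.~(\ref{t}), the two traces are $16m_bE\,t_L$ and $16m_bE\,(2M/m_c-1)\,t_L$. Since $l^2<0$, each diagram contributes positively to $T$, and their sum is Eq.~(\ref{asym}).

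\begin{thebibliography}{99}
\bibitem{AGO} K. Azizi, N. Ghahramani and A. R. Olamaei, Phys. Rev. D \textbf{87}, 016013 (2013), arXiv:1207.1676.
\bibitem{Ju} W.-L. Ju, T. Wang, Y. Jiang, H. Yuan and G.-L. Wang, arXiv:1511.03805, Table 2.
\bibitem{Du} D.-S. Du, X.-L. Li and Y.-D. Yang, Phys. Lett. B \textbf{380}, 193 (1996).
\bibitem{Others} N. Barik, S. Naimuddin, S. Kar and P. C. Dash, Phys. Rev. D \textbf{63}, 014024 (2001); K. Azizi and V. Bashiry, Phys. Rev. D \textbf{76}, 114007 (2007).
\bibitem{Lu} G. Lu, C. Yue, Y. Cao, Z. Xiong and Z. Xiao, Phys. Rev. D \textbf{54}, 5647 (1996).
\bibitem{Ward} B. Grinstein and D. Pirjol, Phys. Rev. D \textbf{62}, 093002 (2000); A. Khodjamirian and D. Wyler, hep-ph/0111249.
\bibitem{Cheng} H.-Y. Cheng \emph{et al.}, Phys. Rev. D \textbf{51}, 1199 (1995); G. Chiladze, A. F. Falk and A. A. Petrov, hep-ph/9811405.
\bibitem{WZ} W. Wang and R.-L. Zhu, arXiv:1501.04493.
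\bibitem{KN} A. L. Kagan and M. Neubert, Phys. Lett. B \textbf{539}, 227 (2002), hep-ph/0110078.
\bibitem{BBNS} M. Beneke, G. Buchalla, M. Neubert and C. T. Sachrajda, Nucl. Phys. B \textbf{606}, 245 (2001).
\bibitem{BBL} G. T. Bodwin, E. Braaten and G. P. Lepage, Phys. Rev. D \textbf{51}, 1125 (1995).
\bibitem{GK} M. Gremm and A. Kapustin, Phys. Lett. B \textbf{407}, 323 (1997).
\bibitem{SVZ} M. A. Shifman, A. I. Vainshtein and V. I. Zakharov, Nucl. Phys. B \textbf{147}, 385 (1979).
\bibitem{Mel} D. Melikhov, Phys. Rev. D \textbf{53}, 2460 (1996).
\bibitem{Kis} V. V. Kiselev, A. E. Kovalsky and A. K. Likhoded, Nucl. Phys. B \textbf{585}, 353 (2000).
\bibitem{Belle} Belle Collaboration, arXiv:1707.00394.
\bibitem{PDG} S. Navas \emph{et al.} (Particle Data Group), Phys. Rev. D \textbf{110}, 030001 (2024).
\bibitem{HPQCD} C. McNeile \emph{et al.}, Phys. Rev. D \textbf{86}, 074503 (2012).
\bibitem{Bali} G. S. Bali, S. Collins, A. Cox and A. Sch\"afer, arXiv:1706.01247.
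\bibitem{GN} A. G. Grozin and M. Neubert, Phys. Rev. D \textbf{55}, 272 (1997).
\bibitem{NR} V. A. Nesterenko and A. V. Radyushkin, Phys. Lett. B \textbf{115}, 410 (1982).
\bibitem{NLO} M. Beneke, T. Feldmann and D. Seidel, Nucl. Phys. B \textbf{612}, 25 (2001); S. W. Bosch and G. Buchalla, Nucl. Phys. B \textbf{621}, 459 (2002).
\end{thebibliography}

\end{document}
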